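\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\V}{\mathbf V}\newcommand{\W}{\mathbf W}\newcommand{\U}{\mathbf U}
\newcommand{\E}{\mathbf E}\newcommand{\Q}{\mathbf Q}\newcommand{\Sph}{\mathbf S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}\newcommand{\cN}{\mathcal N}
\newcommand{\h}{\mathfrak h}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SU}{\mathrm{SU}}
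\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The optimal range of rigidity for conformal actions]{The optimal range of rigidity for conformal actions of special pseudo-unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melnick and Neusser showed that a closed, simply connected, real-analytic pseudo-Riemannian manifold of index $2p'-1$ with a conformal action of $\SU(p',q')$, $p'<q'$, is the universal cover of the M\"obius space. We prove this for smooth metrics of any index at most $2p'+1$, and show that it fails in every larger index. In index at most $2p'$ we need no assumption on the fundamental group: the manifold is a quotient of the universal M\"obius space or a Hopf manifold. This bound is also optimal.
\end{abstract}

\keywords{Conformal manifolds; tractor bundles; simple Lie transformation groups; codimension-one foliations}
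\subjclass[2020]{53C18; 53C24; 57S20; 57R30}
\maketitle

\section{Introduction}

The \emph{index} of a scalar product is the dimension of its maximal isotropic subspaces. A noncompact simple Lie group can act conformally on a closed pseudo-Riemannian manifold only if the index is large enough, and in the least possible index one expects the action to determine the manifold. We determine, for the special pseudo-unitary groups, how far above the least index this rigidity persists.

Throughout, $(M,g)$ is a closed, connected, smooth pseudo-Riemannian manifold of type $(p,q)$, with $p\le q$ and $n=p+q\ge3$. The group $H$ is connected and locally isomorphic to $\SU(p',q')$, where
\[
1\le p'\le q',\qquad (p',q')\ne(1,1),(2,2).
\]
The two excluded groups are locally isomorphic to orthogonal groups.

\subsection{The M\"obius space and Hopf manifolds}\label{sec.models}

The null rays of $\R^{p+1,q+1}$ form a conformally flat manifold $\Sph^p\times\Sph^q$, a double cover of the M\"obius space. We write $\E=\E^{p,q}$ for its universal cover. Let $\V$ be $\C^{p',q'}$, viewed as a real vector space with plus or minus the real part of the Hermitian form. An orthogonal decomposition $\R^{p+1,q+1}=\V\oplus\W$ gives a \emph{standard action} of the universal cover of $\SU(p',q')$ on $\E$.

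Next let $\U$ be a space with a definite scalar product, possibly $\U=0$. Let $\Gamma$ be a discrete cocompact subgroup of $\R_{>0}\times\mathrm U(1)\times\mathrm O(\U)$ acting freely on $(\V\oplus\U)\setminus\{0\}$; the first factor acts by dilations and the second by scalars on $\V$. We call the quotient a \emph{Hopf manifold}. It is closed and conformally flat, has infinite fundamental group, and inherits a \emph{standard action} of $\SU(p',q')$.

\subsection{Conformal actions of simple groups}

Zimmer \cite{Zi} bounded the real rank of a simple conformal group of $(M,g)$ by $p+1$. In the case of equality $M$ is a quotient of $\E$, by work of Bader--Nevo \cite{BN} and Frances--Zeghib \cite{FZ}; see also \cite{BFM}. Pecastaing \cite{Pe2} found the least index for groups of rank one, and proved in \cite{Pe1} that a closed Lorentzian manifold with a conformal action of $\SU(1,q')$, $q'\geq 2$, is a quotient of $\E$. For transitive actions see \cite{BDZ}. Our starting point is the following result.

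\begin{thm}[Melnick--Neusser {\cite[Theorem 1.3]{MN}}]\label{thm.MN}
Let $p'<q'$, and let $H$ act nontrivially and conformally on $(M,g)$. Then $p\ge2p'-1$. In the case of equality $p<q$, and if in addition $(M,g)$ is real-analytic and simply connected, it is conformally equivalent to $\E$.
\end{thm}

\subsection{Results}

\begin{thm}\label{thm.main}
Let $H$ act nontrivially and conformally on the closed smooth manifold $(M,g)$. Then $p\ge 2p'-1$, and up to conformal equivalence:
\begin{enumerate}
\item If $p=2p'-1$, then $M$ is a quotient of $\E$.
\item If $p=2p'$, then $M$ is a quotient of $\E$ or a Hopf manifold.
\item If $p=2p'+1$ and $\pi_1(M)$ is finite, then $M$ is a quotient of $\E$.
\end{enumerate}
In $(1)$ and $(2)$ the action comes from a standard action. When $p'\ge2$, all these statements also hold with $(q,q')$ in place of $(p,p')$.
\end{thm}

Part (1) removes both analyticity and simple connectedness from Theorem~\ref{thm.MN}. Parts (2) and (3) concern indices in which $H$ can have fixed points. None of the three parts extends to a larger index.

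\begin{thm}\label{thm.sharp}
The group $\SU(p',q')$ acts nontrivially and conformally on a closed real-analytic manifold of type $(p,q)$ which is
\begin{enumerate}
\item not a quotient of $\E$, if $p=2p'$ and $q\ge2q'$;
\item not conformally flat, if $p\ge2p'+1$ and $q\ge2q'+1$, with at least one inequality strict;
\item simply connected and not conformally flat, if $p\ge2p'+2$ and $q\ge2q'+2$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $p'\ge2$. There is a closed, simply connected manifold of type $(p,q)$, not conformally equivalent to $\E$, with a nontrivial conformal $H$-action, if and only if $p\ge2p'+2$ and $q\ge2q'+2$.
\end{cor}

Some restriction is needed in the last sentence of Theorem~\ref{thm.main}: a compact quotient of $\SU(1,2)$ with the Killing metric has type $(4,4)$ and is not conformally flat. We do not treat the range $p'=1$, $4\le p\le q\le 2q'+1$. Nor do we decide whether non-flat examples of type exactly $(2p'+1,2q'+1)$ exist.

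As in \cite{MN}, the proof combines the embedding theorem with the standard tractor bundle. Analyticity serves there to produce and to extend parallel tractors. We use instead a trace argument, which attaches a representation of the Lie algebra of $H$ to \emph{every} point (Section~\ref{sec.alg}). Apart from some flat exceptions, it splits the tractor bundle into subbundles with fibers $\V$ and $\W$. Then either $M$ is a quotient of $\E$ (Section~\ref{sec.flat}), or a blow-up of $M$ fibers over the complex projective space of $\V$ (Section~\ref{sec.fiber}). The fiber over a null line carries a flow which is transversely homothetic. If the transverse metric is definite, $M$ is a Hopf manifold. If it is Lorentzian and $\pi_1(M)$ is finite, we construct a foliation contradicting Haefliger's theorem (Section~\ref{sec.lor}). That theorem is used for a similar purpose by Melnick and Pecastaing \cite{MP} in the analytic Lorentzian setting. Our foliation is only $C^1$, but the holonomy of each loop is projective.

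\section{Background}

\subsection{The conformal tractor bundle}

References for this section are \cite{CS,CG}. The standard tractor bundle $\cT\to M$ has a scalar product of signature $(p+1,q+1)$, a metric connection $\nabla$, and an oriented null line subbundle $\ell$. The metric $g$ determines a positive section $\xi$ of $\ell$ such that $u\mapsto\nabla_u\xi$ is an isometry $TM\to\ell^\perp/\ell$; we identify these two bundles. Conformal maps act on $\cT$, preserving the scalar product, $\nabla$ and the oriented line $\ell$. We use three standard facts.
\begin{itemize}
\item[(T1)] A conformal local diffeomorphism with connected domain is determined by its action on one fiber of $\cT$.
\item[(T2)] A group of conformal maps which fixes $x$ and preserves a null line of $\cT_x$ not orthogonal to $\ell_x$ is linear in an exponential chart at $x$.
\item[(T3)] If $M$ is conformally flat, parallel transport of $\ell$ defines a developing map $\widetilde M\to\E$. If $\pi_1(M)$ is also finite, this map is a diffeomorphism.
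\end{itemize}

\subsection{Automorphisms and the embedding theorem}

We take $H$ simply connected. Let $\h$ be its Lie algebra and $\h_x$ the stabilizer of $x$ in $\h$. An element $X\in\h$ acts on sections of $\cT$ as $-\nabla_X+\iota(X)$, where $\iota(X)$ is a section of $\so(\cT)$. The maps $\iota=\iota_x\colon\h\to\so(\cT_x)$ are linear injections and depend $H$-equivariantly on $x$. The value of the vector field $X$ at $x$ is $\iota(X)\xi$ modulo $\ell$. For $X\in\h_x$, the operator $\iota(X)$ generates the action of $\exp(tX)$ on $\cT_x$, so
\begin{equation}\label{eq.bracket}
[\iota X,\iota Y]=\iota[X,Y]\qquad\text{for all }X\in\h_x,\ Y\in\h .
\end{equation}
Up to sign, $\nabla\iota(X)$ is the contraction of the tractor curvature with $X$ \cite{Ca}. Hence $\nabla\iota=0$ at fixed points of $H$ and on conformally flat open sets.

Let $\fb=\fa+\fn$ be the solvable part of an Iwasawa decomposition of $\h$. Following Pecastaing, we call $x$ a \emph{Zimmer point} if for each $Y\in\fb$ there is $\check Y\in\so(\cT_x)$ preserving $\ell_x$ with
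\[
[\check Y,\iota X]=\iota[Y,X]\qquad\text{for all }X\in\h .
\]
The group $\exp\fb$ is amenable, so it preserves a probability measure on any nonempty compact invariant set. The embedding theorem therefore gives:

\begin{thm}[Bader--Frances--Melnick {\cite[Theorem 4.1]{BFM}}]\label{thm.emb}
Every nonempty compact $H$-invariant subset of $M$ contains a Zimmer point.
\end{thm}

\subsection{Dominated splittings and foliations}

The next three results are needed only in Section~\ref{sec.lor}.
\begin{itemize}
\item[(D1)] \cite[Theorem A]{BG} A linear cocycle $G_t$ over a flow on a compact space has a dominated splitting with dominating bundle of rank $i$ if and only if the ratio $s_{i+1}(G_t)/s_i(G_t)$ of singular values tends to zero exponentially and uniformly.
\item[(D2)] \cite[Theorem 3.5]{HPS} Let $\phi$ embed a compact manifold with boundary smoothly in its interior. In a smooth disc bundle, let maps from the fiber over $\phi(y)$ to the fiber over $y$ be given, smoothly in all variables, with Lipschitz constants $k_y$. If $\sup_yk_y\max(1,\|D_y\phi\|)<1$, there is a unique invariant section, and it is $C^1$.
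\item[(D3)] (Haefliger \cite{Ha}; see \cite{So} for low regularity.) If a co-oriented $C^1$ foliation of codimension one has a null-homotopic closed transversal, then some loop in a leaf has a holonomy germ which is the identity on exactly one side.
\end{itemize}

\section{Splitting the tractor bundle: Algebraic part}\label{sec.alg}

Put $k=p-2$ if $p'=1$, and $k=\min\{p-2p',q-2q'\}$ if $p'\ge2$. Until the end of Section~\ref{sec.lor}, $H$ acts nontrivially and conformally on $M$, and $k\le1$.

\subsection{Preliminaries: Gradings and small modules}

Let $m=p'+q'\ge3$. The centralizer of $\fn$ in $\h$ is the highest restricted root space, a line $\R Z$. Complete $Z$ to an $\fsl_2$-triple $(Z,A,Z^-)$ with $A\in\fa$. The eigenvalues of $A$ give gradings
\[
\h=\h_{-2}\oplus\dots\oplus\h_2,\qquad \V=\V_{-1}\oplus\V_0\oplus\V_1 .
\]
Here $\V_{\pm1}$ are null complex lines, $\h_2=\R Z$, and $Z$ maps $\V_{-1}$ onto $\V_1$. The Heisenberg algebra $\fu=\h_1+\h_2$ lies in $\fn$, its invariants in $\V$ are $\V_1$, and
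\[
[Z,\h]=\R A+\fu,\qquad \h_{-1}=[\h_1,Z^-],\qquad \h_0=[\h_1,\h_{-1}]+\R A .
\]
Let $J\in\h_0$ act by $i$ on $\V_{\pm1}$ and by $-2i/(m-2)$ on $\V_0$.

For a real $\h$-module $R$, let $\nu(R)$ be the number of weights of $R\otimes\C$, with multiplicity, which do not vanish on $\fa$. This is twice the number of positive eigenvalues of a generic element of $\fa$. We have $\nu(\V)=4p'$, and $\nu=6$ for the adjoint module of $\su(1,2)$.

\begin{lem}\label{lem.small}
Let $R$ be a nontrivial simple real $\h$-module other than $\V$ and the adjoint module of $\su(1,2)$. If $p'=1$, then $\nu(R)\ge8$. If $p'\ge2$, then $\nu(R)>4p'+4$ and $\dim R>4q'+4$.
\end{lem}

\begin{proof}
The bounds $\nu\ge8p'$ and, when $p'\ge2$, $\dim R\ge4m$ would suffice. Let $R'$ be a simple summand of $R\otimes\C$, and $j\in\Z/m$ the class of its weights modulo the root lattice. The dual of $R'$ is its conjugate and also occurs. So we may assume $0\le j\le m/2$, and all counts are doubled if $0<j<m/2$. The weights of $R'$ include the roots if $j=0$, and the weights of $\Lambda^j\C^m$ otherwise. A nonzero Weyl orbit has at least $m$ elements, and at least $2p'$ of them do not vanish on $\fa$.

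If $j=0$, the roots give $\nu\ge2p'(2q'-1)$, and $\dim R\ge m(m-1)$. This suffices unless $(p',q')=(1,2)$, where a second orbit gives $\nu\ge8$. If $j=1$, then $R'$ has two nonzero orbits, so $\nu\ge8p'$ and $\dim R\ge4m$. If $j=2$ and $m\ge5$, then $\nu\ge4p'(q'-1)\ge 8p'$ and $\dim R\ge m(m-1)\geq 4m$. If $j=2$ and $m=4$, then $(p',q')=(1,3)$. The algebra $\su(2)$ centralizing $\fa$ has a half-integral spin on the $1$-eigenspace of $A$ in $R$, which thus has dimension at least $4$.

Let $j\ge3$. If $m\ge7$, the weights not vanishing on $A$ give $\nu\ge(m-2)(m-3)>2m+4\geq 4p'+4$, and $\dim R\ge\binom m3\ge4m$. If $m=6$, then $\Lambda^3\C^6$ gives $\nu\ge4p'+8$ and $\dim R\ge20$. For $(p',q')=(2,4)$ the last inequality is strict, because $\Lambda^3\C^6$ then has no real form.
\end{proof}

\subsection{A representation at every point}

\begin{lem}\label{lem.Z}
At a Zimmer point, $[\fb,\h_x]\subset\h_x$ and $Z\in\h_x$.
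\end{lem}

\begin{proof}
The first claim holds because $\h_x=\{X:\iota(X)\ell\subset\ell\}$. A nonzero $\fn$-invariant subspace of $\h$ contains $Z$, so we need only exclude $\h_x=0$. If $p'\ge2$ and $q\le2q'+1$, then $n<\dim\h$ and we are done. Otherwise $p\le2p'+1$, and we argue as in \cite{BN,Pe2}.

Suppose $\h_x=0$. Subspaces of $\h$ isotropic for $s(X)=g_x(X,X)$ then have dimension at most $p$, and $\fb$ preserves $s$ up to scale. If $\fa$ scales $s$ nontrivially, then $\fa+\fn$ or the opposite subalgebra is isotropic, of dimension $2p'q'$. Otherwise $s$ is $\fb$-invariant, hence $\h$-invariant, hence a multiple of the Killing form. It then has an isotropic subspace of dimension $\min\{2p'q',\,p'^2+q'^2-1\}$. Both numbers exceed $2p'+1$.
\end{proof}

Regard $\cT_x$ as a module over the associative algebra generated by $\iota_x(\h)$, and let $\gr\cT_x$ be the direct sum of its composition factors.

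\begin{prop}\label{prop.gr}
For every $x\in M$, the map $\iota_x$ induces a representation of $\h$ on $\gr\cT_x$. It is nontrivial, its isomorphism class does not depend on $x$, and $\nu(\gr\cT_x)\le2p+2$.
\end{prop}

\begin{proof}
Consider the multilinear forms $\tau_x(X_1,\dots,X_j)=\tr(\iota X_1\cdots\iota X_j)$. For fixed $j$, as $x$ varies, they form a compact invariant subset of a finite-dimensional $H$-module. Bounded orbits of unipotent one-parameter groups are points, and these groups generate $H$. So each $\tau_x$ is $\Ad H$-invariant, and $\tau$ is constant on orbit closures.

At a Zimmer point, Lemma~\ref{lem.Z} and \eqref{eq.bracket} give
\begin{equation}\label{eq.trace}
\tr\bigl(\iota X_1\cdots\iota X_j\,([\iota X,\iota Y]-\iota[X,Y])\bigr)=0
\end{equation}
for $X=Z$ and all $j\geq 0$, $X_i$, $Y$. By invariance, \eqref{eq.trace} holds for $X$ in the span of $\Ad(H)Z$, which is $\h$. By Theorem~\ref{thm.emb} it holds at every point. The trace therefore vanishes on the ideal generated by the operators $[\iota X,\iota Y]-\iota[X,Y]$. This ideal consists of nilpotent operators, so it annihilates $\gr\cT_x$.

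There are finitely many $\h$-modules of dimension $n+2$, and $\tau$ distinguishes them. By continuity the class of $\gr\cT_x$ is constant. It is nontrivial because $[\iota A,\iota Z]=2\iota Z\ne0$ at a Zimmer point, so that $\iota A$ is not nilpotent. Finally, an element of $\so(p+1,q+1)$ has at most $p+1$ positive eigenvalues.
\end{proof}

Let $R$ be the sum of the nontrivial simple summands of $\gr\cT_x$. Since $k\le1$, either $\nu(R)\le4p'+4$, or $p'\ge2$ and $\dim R\le4q'+4$. By Lemma~\ref{lem.small}, $R\cong\V$ unless $p'=1$ and we are in one of two \emph{exceptional cases}:
\begin{itemize}
\item[(a)] $\nu(R)=8$, and $R$ is simple or is $\V\oplus\V$;
\item[(b)] $R$ is the adjoint module of $\su(1,2)$.
\end{itemize}
These are treated in Proposition~\ref{prop.exc}. For the rest of this section $R\cong\V$.

Let $(X_i)$, $(X^i)$ be bases of $\h$ dual for the Killing form. The operator $C=\sum\iota(X^i)\iota(X_i)$ on $\cT$ is self-adjoint and $H$-invariant. It acts by a constant $c\ne0$ on the composition factor $\V$ and by $0$ on the others. Its generalized eigenspaces give a smooth, orthogonal, $H$-invariant splitting
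\[
\cT=\cV\oplus\cW,\qquad \xi=v+w,
\]
and $\cV_x$ maps isomorphically onto the factor $\V$. Hence the $\cV$--$\cV$ block $\rho(X)$ of $\iota(X)$ defines a representation of $\h$ on $\cV_x$ isomorphic to $\V$. We extend $\rho$ by zero on $\cW_x$ and identify $\cT_x=\V\oplus\W$. The identification $\cV_x=\V$ is unique up to $\mathrm U(1)$, and $h\in H$ maps $\cV_x$ to $\cV_{hx}$ by $\rho(h)$ times a unit scalar.

The signature of $\W$ is $(p+1-2p',q+1-2q')$ or $(p+1-2q',q+1-2p')$. In both cases
\begin{equation}\label{eq.index}
0\le\operatorname{index}\W\le k+1 .
\end{equation}

\subsection{Points fixed by the Heisenberg algebra}

\begin{lem}\label{lem.u}
Every Zimmer point is fixed by $\fu$. At any point fixed by $\fu$, we have $\iota=\rho$ on $\fu$, $v\in\V_1$, and
\begin{equation}\label{eq.values}
\iota(X)\xi=Xv\quad(X\in\h_0),\qquad \iota(X)\xi\in Xv+\V_1\quad(X\in\h_{-1}).
\end{equation}
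If moreover $v=0$ or $w=0$ there, then $\iota=\rho$ on $\h$.
\end{lem}

\begin{proof}
Suppose first only that $Z\in\h_x$. By \eqref{eq.bracket}, $\iota Z$ raises the generalized eigenvalues of $\iota A$ by $2$, so it has rank at most $2$. It preserves the splitting, and $\rho(Z)$ has rank $2$. Hence $\iota Z=\rho(Z)$. This operator is nilpotent and preserves $\ell$, so it kills $\xi$. From $\iota[Z,Y]=[\rho(Z),\iota Y]$ we get, for all $X\in\R A+\fu$, that $\iota(X)\xi\in\V_1$ and that the $\W$--$\W$ block of $\iota(X)$ is zero.

Let $x$ be a Zimmer point. We may replace $\check A$ by its $\R$-diagonalizable Jordan component. It commutes with $C$. On $\V$, the difference $\check A-\rho(A)$ is skew and commutes with $\rho$, so it is an imaginary scalar, and hence zero. If $\check A\xi=\lambda\xi$, then $\check A$ acts on $\iota(\h_j)\xi$ by $\lambda+j$, while it acts on $\V_1$ by $1$. If $\lambda=1$, it follows that $\iota(\fu)\xi=0$. If $\lambda\ne1$, then $\iota(A)\xi=0$, and $\fu=[\fu,A]\subset\h_x$ by Lemma~\ref{lem.Z}.

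Now let $x$ be any point fixed by $\fu$. Then $\iota(\fu)$ preserves the splitting, so $\iota=\rho$ on $\fu$. These operators kill $\xi$, so $v\in\V_1$. Put $v'=\iota(A)\xi\in\V_1$ and $f(X)=\iota(X)\xi-Xv'$. Then $f(A)=0$, and $f([Y,X])=\rho(Y)f(X)$ for $Y\in\fu$. We obtain successively
\[
\rho(Z)f(Z^-)=0,\qquad f(\h_{-1})\subset\V_1,\qquad f(\h_0+\fu)=0 .
\]
For graded dual bases this gives $\sum\iota(X^i)f(X_i)=0$. The $\V$-component of $C\xi$ is therefore $cv'$. It is also $cv$, so $v'=v$, which proves \eqref{eq.values}.

If $v=0$ or $w=0$, then $A\in\h_x$, and by \eqref{eq.bracket} the map $\iota$ is a homomorphism on $\langle Z,A,Z^-\rangle$. As a vector of the resulting $\fsl_2$-module $\h^*\otimes\so(\cT_x)$, it is killed by $Z$ and $A$, hence by $Z^-$. The elements $X$ satisfying the identity \eqref{eq.bracket} thus form a subalgebra containing $Z^-$ and $\fu$, which generate $\h$. So $\iota$ is a representation, and it equals $\rho$.
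\end{proof}

A point fixed by $\fu$ has \emph{type} (F) if $v=0$, type (E) if $w=0$, and type (C) otherwise. In types (F) and (C), $w$ is a nonzero null vector. Choose a null vector $w^*\in\W$ with $\langle w,w^*\rangle=1$, and let $\U=\{w,w^*\}^\perp\subset\W$. Then
\begin{equation}\label{eq.tangent}
\V\oplus\U\to\ell^\perp/\ell,\qquad (e,u)\mapsto e+u-\langle e,v\rangle w^*,
\end{equation}
is a $\fu$-equivariant isometry.

\begin{lem}\label{lem.F}
The section $v$ of $\cV$ is transverse to the zero section. Its zero set $F$, a submanifold of codimension $2m$, is the fixed point set of $H$.
\end{lem}

\begin{proof}
At a fixed point, $\iota=\rho$ and $v=0$. Since $\nabla\iota=0$ there, $\nabla_uv$ is the $\cV$-component of $\nabla_u\xi$, and $v$ is transverse to zero. By Lemma~\ref{lem.u}, every Zimmer point in $F$ is fixed. The nontransverse zeros form a compact invariant set without Zimmer points, so there are none. Each component of $F$ contains a Zimmer point. Near any fixed point, the fixed set is a submanifold of codimension $2m$, by (T2) and \eqref{eq.tangent}. So it is open and closed in $F$, and equals $F$.
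\end{proof}

\section{Conformal flatness and the M\"obius case}\label{sec.flat}

\subsection{Flatness from balanced isotropy}

The next lemma is a version of the stability argument of \cite{FZ,Fr1,Pe2}; compare \cite[Section 5]{MN}. Note that $n\ge4$, since $\dim R\ge6$.

\begin{lem}\label{lem.flat}
Let $f\in H$ fix $x$ and act on $\cT_x$ semisimply, with hyperbolic part $e^{B}$. Suppose $B$ acts on $\ell_x$ by its largest eigenvalue $\lambda>0$. Suppose also that for some $Y\in\h_x$, a positive multiple of $B$ and $\iota(Y)$ act on $\ell^\perp/\ell$ as the neutral and raising elements of a representation of $\fsl_2$. Then $g$ is conformally flat near $x$.
\end{lem}

\begin{proof}
The $e^{-\lambda}$-eigenspace of $f$ contains a null line not orthogonal to $\ell$, so $f$ is linear near $x$ by (T2). Its derivative is $e^{-\lambda}$ times its action on $\ell^\perp/\ell$, and has bounded positive powers. Let $S_x$ be the sum of the negative eigenspaces of $B$ in $(\ell^\perp/\ell)^{\otimes4}$, viewed as a space of $(1,3)$-tensors at $x$. Extend it to a subbundle $S$ which is constant in the linearizing chart. On tensors of $B$-weight $a$, the eigenvalues of $f$ have modulus $e^{2\lambda+a}$. The Weyl tensor is $f$-invariant and bounded along forward orbits near $x$. It is therefore a section of $S$ near $x$.

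For each $t$ it is then also a section of $\exp(tY)_*S$ near $x$. The space $\bigcap_t\exp(tY)_*S_x$ is invariant under the raising element and lies in $S_x$. It is zero, because a vector killed by the raising element has no component of negative weight. So finitely many of the bundles $\exp(tY)_*S$ have zero intersection at $x$, and hence near $x$.
\end{proof}

Fix a subalgebra $\so(1,2)\subset\su(1,2)\subset\h$ spanned by an $\fsl_2$-triple $(Y,2A,Y^-)$ with $Y\in\h_1$.

\begin{cor}\label{cor.flat}
Suppose that $\iota_x$ is a representation, that $\xi$ lies in the top eigenspace of $\iota(A)$, and that the $\so(1,2)$-module generated by $\xi$ is nondegenerate. Then $g$ is conformally flat near $x$. This applies at points of type {\rm(E)}.
\end{cor}

\begin{proof}
The module generated by $\xi$ is simple, of some dimension $2j+1$. For the action of $A$ and $Y$, the space $\ell^\perp/\ell$ is the sum of its orthogonal complement and a simple $\fsl_2$-module of dimension $2j-1$. Apply Lemma~\ref{lem.flat} to $f=\exp A$. In type (E), $\xi\in\V_1$ generates a complex multiple of $\R^{1,2}\subset\C^{1,2}$.
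\end{proof}

\begin{prop}\label{prop.exc}
In the exceptional cases {\rm(a)} and {\rm(b)}, $p=3$ and $M$ is conformally flat.
\end{prop}

\begin{proof}
Here $p\le3$. Let $I\subset\cT_x$ be a maximal $\iota(\h)$-invariant isotropic subspace. Since $\dim I\le4$, the composition factors of $I$ and of $\cT_x/I^\perp$ are trivial. The module $I^\perp/I$ has no invariant isotropic subspace, so it is an orthogonal sum of simple modules, and it contains $R$ as a nondegenerate subspace. In both cases $R$ has index at least $4$; in (b) the Killing form has signature $(4,4)$. Hence $p=3$, $I=0$, and $\iota_x$ is a representation. All elements of its centralizer in $\so(\cT_x)$ are elliptic, as a nonzero hyperbolic or nilpotent one would give an invariant isotropic subspace.

Let $x$ be a Zimmer point, and $X\in\fa\cup\fn$. Since $\check X-\iota X$ lies in this centralizer, $\iota X$ is a Jordan component of $\check X$ and preserves $\ell$. Thus $\xi$ is an eigenvector of $A$ killed by $\fn$. It is not $\h$-invariant, as $I=0$. Since $R$ is isotypic, $\xi$ lies in the top eigenspace of $A$. The $\so(1,2)$-module generated by $\xi$ is nondegenerate. Indeed, in (a) it meets the kernel of $\iota A$, which is definite, and in (b) it is the only simple submodule of dimension $5$. By Corollary~\ref{cor.flat}, the support of the Weyl tensor contains no Zimmer point, so it is empty.
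\end{proof}

\subsection{Extension of equivariant charts}

From now on $R\cong\V$. Let $x$ be a point of type (E) or (C) with a conformally flat neighborhood. The decomposition $\cT_x=\V\oplus\W$ defines a standard action on $\E$. Let $z\in\E$ lie over the ray of $\xi$. In the space of null rays, the orbit of $[e+y]$, with $0\ne e\in\V$ and $y\in\W$, consists of the null rays $[e'+y]$ with $e'\ne0$.

\begin{lem}\label{lem.ext}
There are a neighborhood $O$ of $z$ and an $H$-equivariant conformal immersion $\psi\colon HO\to M$ which sends $z$ to $x$ and induces the identity on $\cT_x$.
\end{lem}

\begin{proof}
Near $x$ the map $\iota$ is parallel and is a representation, so it equals $\rho$. The inverse of a developing chart is thus a map $\psi\colon O\to M$ intertwining the vector fields of $\h$. We can choose $O$ to meet each orbit in a connected set. In type (C), the orbits near $z$ are the fibers of the submersion $[e+y]\mapsto[y]$. In type (E), they meet a Minkowski chart $\V'\oplus\W$ centered at $z$, where $\V'\subset\V$, in the convex sets $\V'\times\R_{>0}\,y$.

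We next arrange that stabilizers of points of $O$ are connected. If $p=1$, then $\W$ is definite. The orbits in $\Sph^1\times\Sph^q$ are $\Sph^1\times\Sph^{2q'-1}$ and copies of $\Sph^1\times\R^{2q'}$. They lift to simply connected orbits in $\E$, as required. If $p\ge2$, the stabilizers in $\SU(p',q')$ are connected, and we check that the action on $M$ factors through this group. Some point of $O$ is fixed by a block subgroup $\SU(1,1)$. If $p'\ge2$, take $z$. If $p'=1$, take $[e+y]$ with $e^\perp$ an indefinite Hermitian space, which is possible because $p\ge2$. A circle subgroup of this $\SU(1,1)$ generates $\pi_1(\SU(p',q'))$. The endpoint of its lift to $H$ acts trivially on a fiber of $\cT$, hence on $M$.

Now for $z'\in O$ the set $\{h:hz'\in O\}$ is connected, and $h^{-1}\psi(hz')$ is locally constant on it. So $\psi(hz')=h\psi(z')$ is a consistent definition on $HO$.
\end{proof}

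\begin{prop}\label{prop.E}
If there is a point of type {\rm(E)}, then $M$ is a quotient of $\E$ with a standard action.
\end{prop}

\begin{proof}
Apply Corollary~\ref{cor.flat} and Lemma~\ref{lem.ext} at such a point $x$. The set $HO$ is the set $\Omega\subset\E$ where $e\ne0$. It is simply connected, since its complement has codimension $2m$. We claim that $\psi\colon\Omega\to M\setminus F$ lifts paths. Suppose a path $\sigma$ in $M\setminus F$ has a lift on $[0,s)$. This lift is the development of $\sigma$ by parallel transport, so it has a limit in $\E$. As $\iota$ is parallel along $\sigma|_{[0,s]}$ and $v(\sigma(s))\ne0$, the limit lies in $\Omega$. So the lift continues, and $\psi$ is a covering of the connected manifold $M\setminus F$.

If $p=1$, then $F=\varnothing$ and $\Omega=\E$. If $p\ge2$, then $\psi^{-1}(x)$ lies in the compact set of null rays of $\V$, so it is finite. Then $M$ is conformally flat and $\pi_1(M)=\pi_1(M\setminus F)$ is finite, and (T3) applies.
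\end{proof}

\section{The fiber over a null line and the Hopf case}\label{sec.fiber}

In this section $R\cong\V$ and there is no point of type (E). By Lemma~\ref{lem.u}, $\W$ is then indefinite. Put $d=\dim\U=n-2m$, and let $N\subset M$ be the fixed set of $\fu$.

\subsection{A fibration over projective space}

\begin{prop}\label{prop.N}
The set $N$ equals $\{x:v(x)\in\V_1\}$, and is a closed connected submanifold with tangent spaces $\V_1\oplus\U$. The map $\pi_1(N)\to\pi_1(M)$ is surjective, and is bijective if $F\ne\varnothing$.
\end{prop}

\begin{proof}
Let $\mathbf P$ be the space of complex lines in $\V$, and
\[
M'=\{(x,l)\in M\times\mathbf P: v(x)\in l\}.
\]
By Lemma~\ref{lem.F}, this is the complex blow-up of $M$ along $F$, so $\pi_1(M')=\pi_1(M)$. We claim that the equivariant projection $\Phi\colon M'\to\mathbf P$ is a submersion. This is clear along $F\times\mathbf P$. The critical set is thus a compact invariant subset of $M\setminus F$, and it is enough to consider a point $x$ of type (C).

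The differential $d\Phi\colon\V\oplus\U\to\V/\V_1$ at $x$ is $\fu$-equivariant, and sends $\iota(X)\xi$ to $Xv$. By \eqref{eq.values}, it vanishes on $\V_1$ and is the identity on $\V_0=\h_{-1}v$. For $e\in\V_{-1}$, the vector $d\Phi(e)-e$ is then killed by $\h_1$ in $\V/\V_1$, so it lies in $\V_0$. Hence $d\Phi$ is onto.

So $\Phi$ is a fiber bundle over a simply connected base. The fiber $\{v\in\V_1\}$ is connected, has dimension $d+2$, and contains $N\neq\varnothing$. At a point of $N$, the algebra $\fu$ kills $w^*$. By (T2) and \eqref{eq.tangent}, $N$ is a submanifold near that point, with tangent space $\V_1\oplus\U$. Hence $N$ is the whole fiber. The last statement follows from the homotopy sequence, since a point of $F$ gives a section of $\Phi$.
\end{proof}

Let $\C$ act on $N$ through $\exp(\R A+\R J)$, and put $\phi^t=\exp(tA)$ and $N^*=N\setminus F$. By \eqref{eq.values}, the action on $N^*$ is locally free, and its orbits are tangent to the radical $\V_1$ of $g|_N$. Let $\cN$ be the normal bundle of the orbits in $N^*$; its fibers are $\U$.

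Let $r$ be the function on $M$ giving the modulus of the $\V_1$-component of $v$. Where $r\ne0$, the metric $g_0=r^{-2}g$ corresponds to the section $\xi/r$. Equivariance of $v$ shows that $J$ preserves $g_0$ and that
\begin{equation}\label{eq.homothety}
(\phi^t)^*g_0=e^{-2t}g_0 .
\end{equation}
Writing $\mathcal L_Ag=2\beta g$, we get $A(\log r)=1+\beta$. Since $\beta=0$ on $F$, the function $r$ grows along the flow near $F$. If $r(y)\ne0$, then $\Phi(\phi^ty)\to\V_1$, and $\phi^ty$ does not tend to $F$. Therefore
\begin{equation}\label{eq.closure}
\text{the closure of every $H$-orbit in $M\setminus F$ meets $N^*$.}
\end{equation}

If $F=\varnothing$, then $\phi^t$ multiplies a smooth volume on the closed manifold $N$ by $e^{-dt}$. So $d=0$, and $N$ is a single $\C$-orbit. We then put $K=N$.

If $F\ne\varnothing$, then $H$ acts through $\SU(p',q')$, by (T1). The element $\exp(2\pi J)$ lies in the connected subgroup fixing $\V_1$ pointwise, which acts trivially on $N$ by \eqref{eq.values}. So $\C^*=\C/2\pi i\Z$ acts on $N$, and it acts by scalars on the normal bundle of $F$ in $N$. Choose $g$ invariant under $J$, and let $K=\{y\in N:r(y)\ge\epsilon\}$ for small $\epsilon$. This is a compact, connected, circle-invariant deformation retract of $N^*$. The forward flow maps $K$ into its interior, and carries each compact subset of $N^*$ into $K$.

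\subsection{Transverse contraction}

\begin{lem}\label{lem.contr}
Suppose that $D\phi^t$ has norm less than $1$ on $\cN|_K$ for some $t>0$. Then there is a compact $\C$-orbit $L$ attracting all points of $N^*$, and $\Z^2\cong\pi_1(L)\to\pi_1(N^*)$ is an isomorphism.
\end{lem}

\begin{proof}
We may assume $F\ne\varnothing$. The flow preserves the fields $A$, $J$ and contracts $\cN|_K$ exponentially. Hence $\|D\phi^t\|$ is bounded on $K$ for $t\ge0$. Take a recurrent point and a small disc through it transverse to the orbits. Following the flow to a close and late return, and projecting along the orbits, we get a contraction of the disc into itself. Its fixed point has a stabilizer in $\C^*$ not contained in the circle. So its orbit $L$ is a torus.

The basin of $L$ is open, since the flow contracts the normal bundle of $L$. It is closed, by the bound on $D\phi^t$. So it is $N^*$. The flow then carries any loop or disc in $N^*$ into a tubular neighborhood of $L$.
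\end{proof}

\begin{prop}\label{prop.Hopf}
If $\W$ has index $1$, then $M$ is a Hopf manifold with a standard action.
\end{prop}

\begin{proof}
Here $p\ge2$ and $\U$ is definite, so Lemma~\ref{lem.contr} applies by \eqref{eq.homothety}. Take $x\in L$ and $f=\exp(aA+bJ)$ fixing $x$, with $a>0$. On $\cT_x$ it multiplies $v$, hence also $\xi$ and $w$, by $e^a$. Since $\W$ has index $1$, we can choose $w^*$ with $fw^*=e^{-a}w^*$, and $f$ is an isometry of $\U$. By \eqref{eq.tangent}, Lemma~\ref{lem.flat} applies with $Y=Z$. Let $\psi$ be given by Lemma~\ref{lem.ext}.

Use the Minkowski chart
\[
\V\oplus\U\to\E,\qquad y\mapsto\bigl[y+w-\tfrac12\langle y,y\rangle w^*\bigr],
\]
in which $z=(v,0)$. The transformation $\gamma=\rho(f)^{-1}f$ of $\cT_x$ commutes with $H$, and acts in the chart as a linear similarity of ratio $e^{-a}$. For small $\epsilon$, the domain of $\psi$ contains the connected set
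\[
\{(e,u): e\ne0,\ |\langle e,e\rangle|<\epsilon,\ |u|<\epsilon\},
\]
which $\gamma$ maps into itself. By (T1), $\psi\circ\gamma=\psi$ there. So $\psi$ extends from this set to $\Omega=(\V\setminus0)\times\U$. The image is open, invariant and contains $L$. By Lemma~\ref{lem.contr} and \eqref{eq.closure}, it is $M\setminus F$. In particular $M$ is conformally flat.

Lift $\psi$ to $\tilde\psi\colon\Omega\to\widetilde M$, and let $\delta$ be the developing map with $\delta\tilde\psi=\mathrm{id}$. Its holonomy group $\Gamma$ contains $\gamma$ and commutes with $H$, so it lies in $\mathrm U(1)\times\mathrm O(\W)$. The map $\pi_1(L)\to\pi_1(M)$ is onto, by Lemma~\ref{lem.contr} and Proposition~\ref{prop.N}. Hence $\Gamma$ is abelian, and the preimage of $L$ in $\widetilde M$ is the single orbit $\tilde\psi((\V_1\setminus0)\times0)$. Thus $\Gamma$ preserves the ray of $w$. It preserves that of $w^*$ because it commutes with $\gamma$. In the chart, therefore, $\Gamma\subset\R_{>0}\times\mathrm U(1)\times\mathrm O(\U)$.

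In particular $\Gamma$ preserves $\Omega$. The section $\tilde\psi$ of $\delta$ is equivariant for deck transformations along $(\V_1\setminus0)\times0$, hence on all of $\Omega$. So $\tilde\psi(\Omega)$ is the full preimage of $M\setminus F$. The local diffeomorphism $\delta$ is injective on this dense open set, so it is injective. Its image lies in the interior of $\overline\Omega$, which is $\V\oplus\U$, and omits the fixed point $0$ of $\gamma$. It follows that $\Gamma$ is discrete, and so acts properly on $(\V\oplus\U)\setminus0$. The manifold $M$ is a compact open subset of the connected Hausdorff quotient, and hence equals it.
\end{proof}

\section{Lorentzian transversals}\label{sec.lor}

\begin{prop}\label{prop.lor}
Suppose that $R\cong\V$, that there is no point of type {\rm(E)}, and that $\W$ has index $2$. Then $\pi_1(M)$ is infinite.
\end{prop}

We suppose the contrary, and pass to the universal cover of $M$. Up to sign $\U$ is Lorentzian, with $d\ge2$. So $F\ne\varnothing$, and $N$ is simply connected. If $d=2$, then $N$ is a closed simply connected $4$-manifold and $\chi(N)\ge2$. But the fixed set of the circle action is the Lorentzian surface $F$, so $\chi(N)=\chi(F)=0$. Hence $d\ge3$.

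The group $\pi_1(N^*)$ is normally generated by meridians of $F$. These are orbits of the circle, which all represent one central element. So
\begin{equation}\label{eq.cyclic}
\pi_1(N^*)\text{ is generated by the loop traced by the circle action.}
\end{equation}
In particular the hypothesis of Lemma~\ref{lem.contr} fails.

\subsection{A gap between singular values}

By \eqref{eq.homothety}, the local spaces of orbits in $N^*$ are conformal Lorentzian manifolds of dimension $d\ge3$. Their tractor bundles pull back to a bundle $\cS\to N^*$ of signature $(2,d)$, with a connection $\nabla$ whose curvature vanishes when one argument is tangent to an orbit. The metric $g_0$ gives a null section $\eta$ with $\nabla_A\eta=-\eta$ and $\nabla_J\eta=0$. The map $u\mapsto\nabla_u\eta$ identifies $TN^*/\R J$ with $\eta^\perp$, and $\cN$ with $\eta^\perp/\R\eta$.

Let $G_t(y)\colon\cS_y\to\cS_{\phi^ty}$ be parallel transport along the flow. Then $G_t\eta=e^t\eta$, and $D\phi^t$ acts on $\cN$ as $e^{-t}G_t$. Choose a Riemannian metric on $N^*$ and a Euclidean norm on $\cS$ coming from a reduction to $\mathrm O(2)\times\mathrm O(d)$, both invariant under the circle. The singular values of $G_t(y)$ have the form
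\[
s_1\ge s_2\ge1=\dots=1\ge s_2^{-1}\ge s_1^{-1}.
\]

\begin{lem}\label{lem.gap}
There is $c>0$ such that $s_2(G_t(y))\ge ce^{ct}$ for all $y\in K$ and $t\ge0$.
\end{lem}

\begin{proof}
The set $K'=\phi^{-1}(K)$ is a compact, forward invariant neighborhood of $K$. Choose $b\ge1$ with $s_1(G_t)\le e^{bt}$ on $K'$ for $t\ge0$. We also have $s_1\gtrsim e^t$, so it suffices to bound $s_1/s_2^b$. Suppose that $G=G_t(y)$, with $y\in K$, has singular values for which $T=s_1/s_2^b$ is very large. We shall derive the hypothesis of Lemma~\ref{lem.contr}. Implied constants are independent of $y$ and $t$.

\emph{Chains.} Given a small null vector $e\perp\eta$ at a point, solve $\nabla_{\dot\sigma}\eta=e$, $\nabla_{\dot\sigma}e=0$ on $[0,1]$, with $\dot\sigma$ perpendicular to $J$. We call $\sigma$ a \emph{null segment}. In a parallel frame along it, $\eta$ traces the straight segment $\eta+se$. Null vectors span $\eta^\perp$. By the inverse function theorem, $d+1$ successive short null segments therefore reach a neighborhood of their starting point, up to the circle action. As $K$ is compact and connected, $y$ is joined to any point of $K$, up to the circle action, by a chain of null segments in $K'$ with bounded number and lengths. Fix $\epsilon>0$ so that any such chain can be prolonged in $K'$ by two arbitrary null segments with $|e|\le\epsilon$.

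Let $\sigma$ be one of these chains, possibly prolonged. Parallel transport along $\sigma$ is bounded, and carries $\eta(\sigma(s))$ back to a polygonal line $\eta(s)$ in $\cS_y$ with $|\eta(s)|\asymp1$.

\emph{A lower bound along chains.} Fix a large constant $Q$. We claim that, if $T$ is large enough,
\begin{equation}\label{eq.lower}
|G\eta(s)|\ge Qs_2
\end{equation}
for all $s$. It holds at $s=0$, since $|G\eta(0)|\asymp e^t\ge T^{1/b}s_2$. Consider an initial interval on which it holds, and put
\[
e^{\tau(s)}=e^t\,\frac{|G\eta(s)|}{|G\eta(0)|}\asymp|G\eta(s)|,\qquad \sigma'(s)=\phi^{\tau(s)}\sigma(s).
\]
For $Q$ large we have $\tau\ge0$, so $\sigma'$ lies in $K'$. The connection is flat on the surface $(s,\tau)\mapsto\phi^\tau\sigma(s)$. The parallel transports $P$, $P'$ along $\sigma$, $\sigma'$ thus satisfy
\begin{equation}\label{eq.transport}
G_{\tau(s)}(\sigma(s))\circ P=P'\circ G .
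\end{equation}
So in a parallel frame along $\sigma'$, the section $\eta$ traces the curve $e^{-\tau(s)}G\eta(s)$. This curve is the radial projection of a polygonal line to a sphere of radius $\asymp1$. By \eqref{eq.lower}, it stays within an angle $O(1/Q)$ of the image of the direction most expanded by $G$. It consists of boundedly many arcs of great circles, so its length is $O(1/Q)$.

Measure the length of $\sigma'$ modulo the circle action. As long as it is at most $1$, the map $P'$ is bounded, and so this length is $O(1/Q)$. For $Q$ large it therefore never reaches $1$. By \eqref{eq.transport},
\begin{equation}\label{eq.same}
s_i\bigl(G_{\tau(s)}(\sigma(s))\bigr)\asymp s_i,\qquad i=1,2 .
\end{equation}
In particular $s_1\lesssim e^{b\tau(s)}$, that is, $|G\eta(s)|\gtrsim T^{1/b}s_2$. For large $T$ this is strictly stronger than \eqref{eq.lower}. By continuity, \eqref{eq.lower} and \eqref{eq.same} hold along the whole chain.

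\emph{Contraction.} Let $\alpha$ be a unit covector on $\cS_y$ with
\[
s_1|\alpha(\zeta)|\le|G\zeta|\le s_1|\alpha(\zeta)|+s_2|\zeta|\qquad\text{for all }\zeta.
\]
By \eqref{eq.lower}, $\alpha(\eta(s))$ never vanishes, so we may take it positive on all chains. Let $\eta_1$ be the developed endpoint of a chain ending in $K$. Prolonging by $\pm e$ gives $|\alpha(e)|\le\alpha(\eta_1)$ for all null $e\perp\eta_1$ below a fixed size. Prolonging by $e$ and then by $\pm e'$ gives $|\alpha(e')|\le2\alpha(\eta_1)$ for all such null $e'\perp\eta_1+e$. For $e\notin\R\eta_1$, the spaces $\eta_1^\perp$ and $(\eta_1+e)^\perp$ together span $\cS_y$. By compactness, $\alpha(\eta_1)\gtrsim1$.

Thus $\tau=\log s_1+O(1)$ at the end of the chain. Put $t'=\log s_1$. By \eqref{eq.same}, at every point of $K$ the first two singular values of $G_{t'}$ are $\asymp s_1,s_2$. From
\[
|G_{t'}\eta\wedge G_{t'}\zeta|\lesssim s_1s_2|\zeta|,\qquad |G_{t'}\eta|\asymp s_1,
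\]
we see that $G_{t'}$ has norm $\lesssim s_2$ on $\eta^\perp/\R\eta$. So $D\phi^{t'}$ has norm $\lesssim s_2/s_1\le1/T$ on $\cN|_K$. For large $T$, Lemma~\ref{lem.contr} contradicts \eqref{eq.cyclic}.
\end{proof}

\subsection{The stable foliation}

Let $\Lambda=\bigcap_{t\ge0}\phi^t(K)$.

\begin{lem}\label{lem.fol}
There is a co-oriented $C^1$ foliation $\mathcal F$ of codimension one on $N^*$ whose leaves are $\C^*$-invariant. Over $K$, the flow contracts the image of $T\mathcal F$ in $\cN$ exponentially. Over $\Lambda$, this image has a $\C^*$-invariant complement $\cN^+$, which is a null line field.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.gap} and (D1) with $i=2$ and $i=d$, there is a splitting $\cS|_\Lambda=\cS^+\oplus\cS^0\oplus\cS^-$. The planes $\cS^+$ and $\cS^-$ are exponentially expanded and contracted, and $G_t^{\pm1}$ is bounded on $\cS^0$. The splitting is unique, hence $\C^*$-invariant. Invariance of the scalar product shows that $\cS^\pm$ are isotropic and orthogonal to $\cS^0$. Since $\eta$ decays in backward time, it lies in $\cS^+$.

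Put $\cN^+=\cS^+/\R\eta$ and $\cN^s=\cS^0\oplus(\cS^-\cap\eta^\perp)$, so that $\cN|_\Lambda=\cN^+\oplus\cN^s$. For $t\geq 0$, $G_t$ is bounded on $\cN^s$. The line $\cN^+$ is dual to $\cS^-\cap\eta^\perp$, so $G_t$ expands it by a factor $\mu_t\gtrsim e^{ct}$, where we take $0<c<1$. Then $\mu_s\lesssim e^{-c(t-s)}\mu_t$ for $s\le t$. Since the flow preserves $A$ and $J$, its full derivative satisfies, at each point of $\Lambda$,
\[
\|D\phi^t\|\lesssim1+e^{-t}\mu_t+\int_0^te^{-s}\mu_s\,ds\lesssim e^{-ct}\mu_t .
\]
Pullback by $\phi^t$ contracts hyperplanes of $\cN$ near $\cN^s$ by a factor $O(1/\mu_t)$. Fix a large $t$. On a small neighborhood $\phi^s(K)$ of $\Lambda$, we can then apply (D2) to the bundle of hyperplanes close to a smooth approximation of $\cN^s$. It extends $\cN^s$ to a $\phi^t$-invariant $C^1$ field, which is $\C^*$-invariant by uniqueness. We spread it over $N^*$ by the flow. By continuity, for this fixed $t$ we have near $\Lambda$
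\[
\|D\phi^t|_{\cN^s}\|\le\tfrac12,\qquad\|D\phi^t|_{\cN^s}\|^2\le\tfrac12\|D\phi^t|_{\cN/\cN^s}\| .
\]

The preimage of $\cN^s$ in $TN^*$ is a $C^1$ distribution. Since it is $\C^*$-invariant, its Frobenius tensor descends to a continuous invariant map $\Lambda^2\cN^s\to\cN/\cN^s$. This map vanishes by the second inequality. The resulting foliation is co-orientable, by \eqref{eq.cyclic} and invariance under the circle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.lor}]
We first find a closed transversal to $\mathcal F$. A leaf which is not closed meets one, so suppose all leaves are closed. Being invariant under the flow, each leaf then meets $\Lambda$. Every point has a neighborhood all of whose points are reached by positive transversals from a single leaf. Cover $\Lambda$ by finitely many such neighborhoods, with leaves $L_1,\dots,L_j$. Each $L_i$ is reached by a positive transversal from some $L_{i'}$. There is thus a cycle, and it gives a closed transversal $\sigma\colon\R/\Z\to N^*$. By \eqref{eq.cyclic}, for a suitable integer $l$ the closed transversal $s\mapsto e^{2\pi ils}\cdot\sigma(s)$ is null-homotopic.

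By (D3), some $C^1$ loop $\omega$ in a leaf has holonomy equal to the identity on exactly one side. So do the loops $\phi^t\circ\omega$. By Lemma~\ref{lem.fol}, their velocities are bounded for $t\ge0$, and the components in $\cN$ tend to zero. A subsequence converges uniformly to a loop $\omega_\infty$ in the $\C^*$-orbit of a point $y\in\Lambda$. The holonomy $\theta$ of $\omega_\infty$, defined on a small transversal at $y$, is induced by an element of $\C^*$ fixing $y$.

That element acts conformally on the local space of orbits at $y$, and preserves the null line $\cN^+_y$. It therefore preserves the null geodesic tangent to this line, together with its canonical projective structure. This geodesic is transverse to $\mathcal F$. In a suitable parameter, $\theta$ is thus a M\"obius transformation near $y$. For large $t$ in the subsequence, the holonomy of $\phi^t\circ\omega$ is the germ of $\theta$ at a fixed point close to $y$. Such a germ cannot be the identity on exactly one side. This contradiction proves the proposition.
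\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
There is nothing to prove if $k\ge2$, so let $k\le1$. In the exceptional cases, $p'=1$, $p=3$ and $M$ is conformally flat, by Proposition~\ref{prop.exc}; then (T3) gives (3). Otherwise $R\cong\V$, and \eqref{eq.index} gives $k\ge-1$. This proves the lower bounds on $p$ and $q$.

If there is a point of type (E), then $M$ is a quotient of $\E$ by Proposition~\ref{prop.E}. If there is none, then $\W$ has index $1$ or $2$. In the first case $k\ge0$, and $M$ is a Hopf manifold by Proposition~\ref{prop.Hopf}; in particular $\pi_1(M)$ is infinite. In the second case $k=1$, and $\pi_1(M)$ is infinite by Proposition~\ref{prop.lor}.
\end{proof}

\section{Optimality of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
(1) Take a Hopf manifold with $\dim\U=q-2q'$. Its universal cover is not compact, whereas $\E$ is compact for $p\ge2$.

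(2) We use a quotient of a plane wave by a homothety, in the spirit of \cite{Al,Fr2}. The space $\Q=\R^{p-1,q-1}$ contains $\V$ properly. Let $\alpha\ne0$ be a linear form on $\Q$ vanishing on $\V$. On $\R/\Z\times((\R\times\Q)\setminus0)$, with coordinates $(t,s,e)$, put
\[
g=2\,dt\,ds+\alpha(e)^2dt^2+\langle de,de\rangle .
\]
The group $\SU(p',q')$ acts isometrically and commutes with the homothety $(t,s,e)\mapsto(t,4s,2e)$. The quotient by this homothety is a closed manifold. The Weyl tensor of a plane wave is given by the trace-free part of the Hessian of its potential, here $\alpha^2$, and so it is not zero.

(3) We twist a Patterson--Walker metric by the Hopf fibration, in the manner of a Calabi--Eckmann manifold. Let $\Q=\R^{p-2,q-2}\supset\V$, and let $\pi\colon P\to\Sph^2$ be the complement of the zero section in the vector bundle $T^*\Sph^2\times\Q$. It carries the flow $\delta_t(\zeta,y)=(e^{2t}\zeta,e^ty)$, which gives an action of $\R/\Z$ on $P/\langle\delta_1\rangle$. Take analytic local trivializations of the principal $\R/\Z$-bundle $\Sph^3\to\Sph^2$ over open sets $D_i$, with transition functions $f_{ij}$ and analytic connection forms $a_i$, so that $a_j=a_i+df_{ij}$. With $\nabla$ the Levi-Civita connection of the round sphere, define on $P|_{D_i}$
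\[
g_i=2\,(\nabla\zeta+2a_i\zeta)(d\pi)+\langle dy+a_iy,\,dy+a_iy\rangle .
\]
The components of $d\pi$, $\nabla\zeta+2a_i\zeta$ and $dy+a_iy$ form a coframe, so $g_i$ has type $(p,q)$. We have $\delta_1^*g_i=e^2g_i$ and $\delta_{f_{ij}}^*g_i=e^{2f_{ij}}g_j$, for local real lifts of $f_{ij}$. Gluing the manifolds $P|_{D_i}/\langle\delta_1\rangle$ by the maps $\delta_{f_{ij}}$ thus gives a closed analytic conformal manifold $M$. The group $\SU(p',q')$ acts on it conformally through $\Q$.

Let $\Sigma\subset P$ be the unit sphere bundle for a Euclidean fiber metric. Then $P/\langle\delta_1\rangle=\Sigma\times\R/\Z$, so $M$ is the pullback of $\Sigma$ to $\Sph^3$. It is an $\Sph^{n-3}$-bundle over $\Sph^3$ with $n\geq 10$, and hence is simply connected with $\pi_3(M)=\Z$. Since $p\ge4$, the space $\E=\Sph^p\times\Sph^q$ is $3$-connected. By (T3), $M$ is not conformally flat.
\end{proof}

\end{document}
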